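\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\allowdisplaybreaks

\begin{document}

\title[Large amplitude solutions in $L^1_vL^\infty_x$]{Large Amplitude Solutions in the Endpoint Space $L^1_vL^\infty_x(\jb v)$ for the Boltzmann Equation in Bounded Domains}
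\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Kim and Lee constructed global solutions of the cutoff Boltzmann equation with diffuse reflection for data that have small relative entropy and are large in $L^p_vL^\infty_x$, with $p>4$ and a Gaussian weight. We reach $p=1$ and reduce the weight to $\jb v$. For hard potentials, including hard spheres, in a bounded $C^1$ domain, every datum of size $M_0$ in $L^1_vL^\infty_x(\jb v)$ whose relative entropy is below a negative power of $M_0$ generates a unique global solution. Its distance to the Maxwellian in the same norm is at most $CM_0^4e^{-\lambda t}$. The weight is optimal: norm inflation occurs for $\jb v^k$ with $k<1$. We also treat Maxwell molecules, and extend the Gaussian-weighted theorem to all $1<p<\infty$ with a polynomial bound. The main tool is a smoothing estimate that integrates over the collision times while all velocities stay fixed.
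\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Boltzmann equation}
The density $F(t,x,v)\ge0$ of a dilute gas in a vessel $\Omega\subset\R^3$ obeys
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F):=Q^+(F,F)-R(F)F,\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
Q^+(G,H)(v)=\int_{\R^3}\int_{\S^2}B\,G(u')H(v')\,d\omega du,\qquad R(G)(v)=\int_{\R^3}\int_{\S^2}B\,G(u)\,d\omega du,
\]
\[
v'=\frac{v+u}2+\frac{|v-u|}2\omega,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\omega .
\]
With $\cos\theta=\omega\cdot(v-u)/|v-u|$, we assume
\[
B=|v-u|^\gamma b(\cos\theta),\qquad 0\le\gamma\le1,\qquad 0\le b\le C_b,\qquad b_0:=\int_{\S^2}b\,d\omega>0 .
\]
Replacing $b$ by its even part does not change $Q(F,F)$. We therefore take $b$ even, so that $Q^+$ is symmetric. The global Maxwellian is $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\subsection{Domain and boundary condition}
The domain $\Omega=\{\xi<0\}$ is bounded and connected, with $\xi\in C^1$ and $\nabla\xi\ne0$ on $\partial\Omega=\{\xi=0\}$. It need not be convex. Let $D$ be its diameter, $\n$ its outer unit normal, and $\gamma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm\n(x)\cdot v>0\}$. Diffuse reflection means
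\begin{equation}\label{BC}
F|_{\gamma_-}=\mu\,\cZ F,\qquad \cZ F(t,x):=c_\mu\int_{\n\cdot v>0}F(t,x,v)\,(\n\cdot v)\,dv,
\end{equation}
where $c_\mu$ is fixed by $\cZ\mu=1$. Mass is conserved, and we normalize
\begin{equation}\label{mass}
\int_{\Omega\times\R^3}F_0\,dxdv=|\Omega| .
\end{equation}

\subsection{Characteristics}
Fix $T>0$. For each $v$, the cylinder $(0,T)\times\Omega$ is a disjoint union of maximal open pieces of the lines $t\mapsto(t,y+tv)$, $y\in\R^3$. We call these pieces \emph{segments}. By Sard's theorem, almost every line meets the wall transversally and carries finitely many segments. Let $d\ell$ be the measure on segments given by $dy\,dv$ and the counting measure on each line. Then
\[
\int q\,dtdxdv=\int\Big(\int_\ell q\,dt\Big)d\ell .
\]
By the area formula, the starting point $\ell_-$ is distributed as $dxdv$ on $\{t=0\}$ and as $|\n\cdot v|\,dtdSdv$ on $(0,T)\times\gamma_-$. The same holds for the end point $\ell_+$, with $\{t=T\}$ and $\gamma_+$. The duration of a segment is at most
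\begin{equation}\label{duration}
\min\{T,D/|v|\}\le C(1+T)\jb v^{-1},\qquad \jb v=(1+|v|^2)^{1/2}.
\end{equation}
Let $\tb(x,v)=\sup\{\tau\ge0:x-sv\in\Omega\text{ for }0<s<\tau\}$ and $\xb=x-\tb v$. We set
\begin{gather*}
\cI g_0=\one_{t\le\tb}\,g_0(x-tv,v),\qquad \cB z=\one_{t>\tb}\,\mu(v)z(t-\tb,\xb),\\
\cS q=\int_0^{\min\{t,\tb\}}q(t-\tau,x-\tau v,v)\,d\tau .
\end{gather*}

\subsection{Notations}
\begin{enumerate}
\item Suprema are essential suprema. The \emph{envelope} $\bar g(v)$ is the supremum of $|g|$ over $(t,x)$, or over $x$ if $g$ does not depend on time. Thus $\|g_0\|_{L^p_vL^\infty_x(W)}=\|W\bar g_0\|_{L^p}$.
\item $\|g\|_{L^1_k}$ is the integral of $\jb v^k|g|$ over all the variables of $g$.
\item Functions on $(0,T)\times\Omega\times\R^3$ are extended by zero, and $g^*(y,v)=\sup_t|g(t,y+tv,v)|$. We use the norms
\[
\|g\|_X=\|\bar g\|_{L^1_1},\qquad \|g\|_Y=\sup_{t,x}\int_{\R^3}\jb v|g|\,dv,\qquad \|g\|_V=\|g^*\|_{L^1_1}.
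\]
We write $X(0,T)$ to display the time interval. The supremum in $Y$ includes the boundary values, with respect to $dtdS$. If $g$ is continuous on almost every segment, its boundary values and its values at each time are bounded by $\bar g$. In particular $\|g\|_Y\le\|g\|_X$.
\item $C$ and $c$ are positive constants that depend only on $\Omega$ and $B$, unless stated otherwise.
\end{enumerate}

\subsection{Perturbation near the Maxwellian}
We write $F=\mu+f$, without a factor $\mu^{1/2}$. Then $f$ satisfies \eqref{BC} and
\begin{equation}\label{feq}
\partial_tf+v\cdot\nabla_xf+R(F)f=Q^+(2\mu+f,f)-\mu R(f).
\end{equation}
The relative entropy is
\[
\cE(F)=\int_{\Omega\times\R^3}\mu\,\psi(F/\mu)\,dxdv,\qquad \psi(s)=s\log s-s+1 .
\]

\begin{Def}
A \emph{solution} on $[0,T]$ is a function $F\ge0$ with $\|F\|_X<\infty$ that is absolutely continuous on almost every segment and satisfies \eqref{BE} and \eqref{BC} along these segments. It is \emph{admissible} if $\jb v^3F\in L^1((0,T)\times\Omega\times\R^3)$. A global solution is admissible if this holds for every $T$.
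\end{Def}

Admissibility gives a meaning to the energy balance for hard spheres. No third moment is required of $F_0$. The wall produces it; see \eqref{third}.

\subsection{Main results}
In all the statements, $F_0=\mu+f_0\ge0$ satisfies \eqref{mass}.

\begin{Thm}[Small perturbation problem]\label{T1}
Let $0\le\gamma\le1$. There are $\eta_0,\epsilon_0,\lambda,C>0$ such that if
\[
\|f_0\|_{L^1_vL^\infty_x(\jb v)}\le\eta_0,\qquad\cE(F_0)\le\epsilon_0,
\]
then \eqref{BE}, \eqref{BC} has a unique global admissible solution, and
\[
\|e^{\lambda t}f\|_{X(0,\infty)}\le C\big(\|f_0\|_{L^1_vL^\infty_x(\jb v)}+\cE(F_0)^{1/2}\big),\qquad \cE(F(t))\le Ce^{-2\lambda t}\cE(F_0).
\]
\end{Thm}

Call a set $\cG$ of nonnegative functions of $v$ \emph{uniformly integrable} if
\[
\lim_{N\to\infty}\sup_{G\in\cG}\|(G-N\mu)_+\|_{L^1_1}=0 .
\]
The functions below a fixed element of $L^1_1$ form such a set. By H\"older's inequality, so do those with $\|\jb v^kG\|_{L^p}\le M_0$, if $1<p\le\infty$ and $k>4-3/p$. This notion is needed only when $\gamma=0$.

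\begin{Thm}[Large amplitude problem]\label{T2}
Let $0<\gamma\le1$. There are $c,A,C>0$ with the following property. If $M_0\ge1$ and
\[
\|f_0\|_{L^1_vL^\infty_x(\jb v)}\le M_0,\qquad \cE(F_0)\le cM_0^{-A},
\]
then \eqref{BE}, \eqref{BC} has a unique global admissible solution, and $\|e^{\lambda t}f\|_{X(0,\infty)}\le CM_0^4$. In particular,
\[
\|F(t)-\mu\|_{L^1_vL^\infty_x(\jb v)}\le CM_0^4e^{-\lambda t}\qquad\text{for all }t\ge0 .
\]
For $\gamma=0$, the same holds for data with $\bar f_0$ in a given uniformly integrable set $\cG$, with $cM_0^{-A}$ replaced by a constant $\tilde\epsilon_0(M_0,\cG)>0$.
\end{Thm}

\begin{Thm}[Gaussian weights]\label{T3}
Let $W=\jb v^\beta e^{\vartheta|v|^2}$ with $\beta\ge0$ and $0<\vartheta<\frac12$. Let $0\le\gamma\le1$ and $1\le p<\infty$, with $(p,\gamma)\ne(1,0)$. For each $M_0\ge1$ there is $\tilde\epsilon_0>0$ such that if $\|f_0\|_{L^p_vL^\infty_x(W)}\le M_0$ and $\cE(F_0)\le\tilde\epsilon_0$, then the global admissible solution exists and
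\[
\|F(t)-\mu\|_{L^p_vL^\infty_x(W)}\le C_{p,\beta,\vartheta}M_0^8e^{-\lambda t}\qquad\text{for all }t\ge0 .
\]
\end{Thm}

\begin{Thm}[Optimality of the weight]\label{T4}
Let $0\le\gamma\le1$ and $0\le k<1$. There are global admissible solutions $F^j$ and times $t_j\to0$ such that
\[
\|F^j(0)-\mu\|_{L^1_vL^\infty_x(\jb v^k)}+\cE(F^j(0))\to0,\qquad \|F^j(t_j)\|_{L^1_vL^\infty_x}\to\infty .
\]
\end{Thm}

\begin{remark}
The main theorem of Deng--Kim--Lee \cite{DKL} concerns the weight $W$ with $\vartheta=\frac14$. It requires $p>\max\{4,5/(2-\gamma)\}$ and a lower bound on $\beta$, and its prefactor is $CM_0^5\exp(CM_0^5)$. Theorem \ref{T3} contains it, in the same norm. The large amplitude problem with polynomial tails is left open in \cite{DKL}. Theorem \ref{T2} solves it in $L^1_vL^\infty_x(\jb v)$. By embedding, it covers all data in $L^p_vL^\infty_x(\jb v^k)$ with $1<p\le\infty$ and $k>4-3/p$, for all $0\le\gamma\le1$, with an entropy threshold that depends only on the norm.
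\end{remark}

\begin{remark}
Let $G\ge0$ have finite mass, energy and entropy. Theorem \ref{T2} applies to $F_0=(1-s)\mu+\one_U(x)G(v)$ whenever $U\subset\Omega$ has small measure and $s$ is fixed by \eqref{mass}. One may also remove the gas from $U$. Thus the data may be unbounded, may contain vacuum, and need have no moment of order above two.
\end{remark}

\begin{remark}
We do not remove the smallness of the entropy. For polynomial weights other than $\jb v$, we prove decay only in the norm of Theorem \ref{T2}. We also do not know whether $\cG$ can be dispensed with when $\gamma=0$. In that case the scaling $\delta^{-3}F(t,x/\delta,v/\delta)$ preserves the equation and the $L^1_vL^\infty_x$ norm while the mass tends to zero. This suggests that the question belongs to the general large data problem.
\end{remark}

We now describe earlier work. Global weak solutions for large data are due to DiPerna--Lions \cite{DL} and, with boundaries, to Hamdache \cite{Ha}. Desvillettes--Villani \cite{DV} obtained rates of convergence under smoothness assumptions. Near equilibrium, Guo \cite{Guo1} developed the $L^2$--$L^\infty$ theory in bounded domains. Gualdani--Mischler--Mouhot \cite{GMM} treated small perturbations on the torus in $L^1_vL^\infty_x(\jb v^k)$, $k>2$. In bounded domains, Briant \cite{Br} and Briant--Guo \cite{BG} treated small perturbations in $L^\infty_{x,v}$ with a large polynomial weight.

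The use of relative entropy in $L^\infty$ estimates goes back to Guo \cite{Guo2}. Large amplitudes were reached by Duan--Huang--Wang--Yang \cite{DHWY}, and by Duan--Wang \cite{DW} for diffuse reflection. Without boundaries, Cao \cite{Cao} allowed polynomial weights in $L^\infty_{x,v}$. Li \cite{Li} and Kim--Ko \cite{KK} studied soft potentials in Gaussian-weighted spaces of type $L^p_vL^\infty_x$ with $p$ large. As in \cite{Li}, we take the supremum in time inside the velocity integral.

Two recent papers work with $L^1_vL^\infty_x$ bounds for large data. Qi \cite{Qi} proves local well-posedness for hard spheres, with a Gaussian weight and no boundary, using the smoothing produced by the collision geometry. He--Jiang--Kim--Lee--Park \cite{HJKLP} prove uniqueness and relaxation on the torus for solutions that are assumed to obey a global weighted $L^1_vL^\infty_x$ bound.

Our general scheme is that of \cite{DW,DKL}: keep $R(F)$ as a damping term, bound it from below, and wait until the solution is small. Three ingredients allow us to carry it out in $L^1_vL^\infty_x(\jb v)$.

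First, by \eqref{duration}, transport gains one power of $\jb v$. This is exactly what $Q^+$ loses for hard spheres. Short exit times were used for soft potentials in \cite{DHWZ,DD}.

Second, we iterate Duhamel's formula, as in \cite{Vi,Guo1}. The usual next step changes variables from an intermediate velocity to a position, which calls for bounds on kernels in $v$. We change variables in three flight times instead. The Jacobian is the volume spanned by three velocity jumps. Averaging over the scattering angles keeps it away from zero, however concentrated the collision partners are.

Third, we use no linearized theory. Exponential decay follows from a comparison of the entropy with its production in the bulk and at the wall \cite{DG}. That diffuse walls select the equilibrium was shown by Arkeryd--Nouri \cite{AN}. Lee \cite{Lee} has recently obtained exponential entropy decay for solutions of low regularity under a priori hypotheses, and we claim no priority for estimates of that kind.

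\subsection{Organization of the paper}
Section \ref{S2} contains the linear estimates and the basic facts on entropy. Section \ref{S3} contains the a priori estimate, the entropy decay, uniqueness, and the proof of Theorem \ref{T1}. Theorems \ref{T2}--\ref{T4} are proved in Section \ref{S4}. Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}
\subsection{Operators and their estimates}
The exchange of $(v,u)$ with $(v',u')$ preserves $B\,d\omega dudv$. Moreover,
\begin{equation}\label{weights}
|v-u|^\gamma\le\jb v\jb u,\qquad \jb{v'}\le\jb v\jb u .
\end{equation}
Hence
\begin{equation}\label{basic}
\|Q^+(G,H)\|_{L^1}\le C\|G\|_{L^1_1}\|H\|_{L^1_1},\quad |R(G)|\le C\jb v\|G\|_{L^1_1},\quad Q^+(\mu,\mu)\le C\jb v\mu .
\end{equation}
For $g,G\ge0$, writing $g=\min\{g,G\}+(g-G)_+$ gives
\begin{equation}\label{split}
Q^+(g,g)\le Q^+(G,G)+2Q^+\big(g,(g-G)_+\big).
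\end{equation}
For $\varphi\ge0$ and $N>0$ we also have the Carleman-type bound
\begin{equation}\label{carleman}
\int_{|u-v|\le N}\int_{\S^2}\varphi(v')\,d\omega du\le8\pi N\int_{\R^3}\frac{\varphi(w)}{|w-v|}\,dw,
\end{equation}
and the same with $u'$ in place of $v'$. Indeed, $|v'-v|=s|u-v|$, where $s\in[0,1]$ has distribution $8\pi s\,ds$ under $d\omega$. The distribution of $v'-v$ is radial, so its density at $w-v$ is $8\pi\int_{|w-v|/N}^1s^{-2}ds$ for $|w-v|\le N$.

\begin{Lem}\label{wall}
\textup{(i)} For each $\delta>0$ there is $C_\delta$, independent of $T$, such that for functions $\zeta$ on $(0,T)\times\partial\Omega$,
\[
\|\cZ\cB\zeta\|_{L^\infty}\le\delta\|\zeta\|_{L^\infty}+C_\delta\|\zeta\|_{L^1}.
\]
\textup{(ii)} Let $g_0,q\in L^1$. The problem $\partial_tg+v\cdot\nabla_xg=q$, $g(0)=g_0$, with boundary condition \eqref{BC}, has a unique solution with $\cZ g\in L^1$. It is nonnegative if $g_0,q\ge0$, and
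\begin{align}
\sup_t\|g(t)\|_{L^1}+\|\cZ g\|_{L^1}&\le Ce^{CT}\big(\|g_0\|_{L^1}+\|q\|_{L^1}\big),\label{linL1}\\
\|g\|_V&\le Ce^{CT}\big(\|g_0\|_{L^1_1}+\|q\|_{L^1_1}\big),\label{linV}\\
\bar g&\le\bar g_0+T\bar q+Ce^{CT}\|\bar g_0+T\bar q\|_{L^1_1}\,\mu .\label{linX}
\end{align}
\end{Lem}
\begin{proof}
Since $\partial\Omega$ is compact and $C^1$, we have $|\n(x)\cdot(x-y)|/|x-y|\to0$ uniformly as $|x-y|\to0$ on $\partial\Omega$. Taking $y=\xb$ and using dominated convergence, we get
\begin{equation}\label{short}
\lim_{\tau_0\to0}\ \sup_{x\in\partial\Omega}\int_{\n\cdot v>0,\ \tb\le\tau_0}\mu\,(\n\cdot v)\,dv=0 .
\end{equation}
The map $(\tau,y)\mapsto v=(x-y)/\tau$ on $(0,\infty)\times\partial\Omega$ has Jacobian $\tau^{-4}|\n(y)\cdot(x-y)|$. So the velocities with $\tb>\tau_0$ contribute at most $C\tau_0^{-5}\|\zeta\|_{L^1}$ to $|\cZ\cB\zeta|$. This proves (i).

In (ii) we must have $g=\cI g_0+\cB z+\cS q$, where $z=\cZ\cB z+\cZ(\cI g_0+\cS q)$. By \eqref{short} there is $\Lambda$ such that
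\[
c_\mu\int_{\n\cdot v>0}e^{-\Lambda\tb}\mu\,(\n\cdot v)\,dv\le\tfrac12\qquad\text{on }\partial\Omega .
\]
Thus $\cZ\cB$ has norm at most $\frac12$ for the norm $\|e^{-\Lambda t}z\|_{L^\infty}$. Exchanging the two ends of each segment gives the same bound for $\|e^{-\Lambda t}z\|_{L^1}$. The Neumann series now yields $z$, positivity, \eqref{linL1} and \eqref{linX}. Finally, $g^*(y,v)$ is at most the sum of $|g(\ell_-)|+\int_\ell|q|\,dt$ over the segments on the line. This gives \eqref{linV}.
\end{proof}

The next lemma is the key estimate. For $G=G(v)\ge0$ and $0<\rho\le1$, set
\[
\cA_Gg=\cS Q^+(G,g),\qquad \sigma_G(\rho)=\rho+\sup_w\int_{|u-w|\le\rho}|u-w|^\gamma G(u)\,du .
\]
By \eqref{duration} and \eqref{basic}, $\cA_G$ is bounded on $X$ if $G\in L^1_1$. For every $N\ge0$,
\begin{equation}\label{sigma}
\sigma_G(\rho)\le\rho+\min\big\{\rho^\gamma\|G\|_{L^1},\ CN\rho^3+\|(G-N\mu)_+\|_{L^1}\big\}.
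\end{equation}

\begin{Lem}\label{smooth}
Let $T,M\ge1$, $\|G\|_{L^1_1}\le M$, $0<\rho\le1$ and $g\ge0$. On any interval $[0,T']$ with $T'\le T$,
\[
\|\cS(\mu R(g))\|_Y+\|\cA_Gg\|_Y+\|\cA_G^3g\|_X\le C(TM)^3\big(\sigma_G(\rho)\|g\|_X+\rho^{-6}\|g\|_V\big).
\]
\end{Lem}
\begin{proof}
By Fubini's theorem, changing $g$ on a null set does not affect the left side. We may therefore assume that $g(t,x,w)\le\min\{\bar g(w),g^*(x-tw,w)\}$ everywhere. Put $\hat g(w)=\int g^*(y,w)\,dy$.

\smallskip\noindent\textbf{The loss term.} At any $(t,x)$, the integral to be estimated is at most
\[
C\int\jb w\int\jb v^2\mu(v)\int_0^\infty g(t-\tau,x-\tau v,w)\,d\tau dvdw .
\]
The range $\tau\le\rho$ gives $C\rho\|g\|_X$. For $\tau>\rho$, the substitution $v\mapsto x-tw-\tau(v-w)$ gives $C\rho^{-2}\|g\|_V$.

\smallskip\noindent\textbf{One collision.} Exchanging pre- and post-collisional velocities, we find
\[
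\int\jb v\cA_Gg(t,x,v)\,dv\le C\iiint G(u)\,r^\gamma\jb{w'}\int_0^{CT/\jb{w'}}g(t-\tau,x-\tau w',w)\,d\tau\,d\omega dudw,
\]
where $r=|w-u|$, $e=(w-u)/r$ and $w'=w+\frac r2(\omega-e)$. In three regions we use $g\le\bar g$ and \eqref{weights}.
\begin{itemize}
\item The region $r\le\rho$ contributes at most $CT\sigma_G(\rho)\|g\|_X$.
\item The cap $1-e\cdot\omega\le\rho$ has area $2\pi\rho$ and contributes at most $CTM\rho\|g\|_X$.
\item The region $r>\rho$, $\tau\le\rho^2/r$ contributes at most $CM\rho\|g\|_X$, because $r^{\gamma-1}\le\rho^{-1}$ there.
\end{itemize}
In the remaining region, bound $g$ by $g^*(y,w)$ with $y=x-tw-\frac{r\tau}2(\omega-e)$. For fixed $u,w$ the map $(\tau,\omega)\mapsto y$ is injective there, and its Jacobian is
\[
(r/2)^3\tau^2(1-e\cdot\omega)\ge r\rho^5/8 .
\]
Since $\jb{w'}\le\jb w\jb u$, this region contributes at most $CM\rho^{-6}\|g\|_V$.

\smallskip\noindent\textbf{Three collisions.} The quantity $\cA_G^3g(t,x,w_3)$ is an integral over three successive collisions. In the $j$th, a particle of velocity $w_{j-1}$ meets a partner $u_j$ and leaves with velocity
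\[
w_j=w_{j-1}+\frac{r_j}2(\omega_j-e_j),\qquad r_j=|w_{j-1}-u_j|,\quad e_j=\frac{w_{j-1}-u_j}{r_j}.
\]
It then flies for a time $\tau_j\le CT/\jb{w_j}$. Fix all the velocities. The function $g$ is evaluated at $(t-\sum\tau_j,\,x-\sum\tau_jw_j,\,w_0)$, where it is at most $g^*(x-tw_0-\sum\tau_j(w_j-w_0),w_0)$. Its integral over $(\tau_1,\tau_2,\tau_3)$ is therefore at most
\[
\Phi:=\min\Big\{\frac{CT^3\,\bar g(w_0)}{\jb{w_1}\jb{w_2}\jb{w_3}},\ \frac{\hat g(w_0)}{|\det(w_1-w_0,\,w_2-w_1,\,w_3-w_2)|}\Big\}.
\]
This bound does not depend on $(t,x)$. We integrate in $w_3$ and exchange pre- and post-collisional velocities three times:
\[
\|\cA_G^3g\|_X\le C\int\jb{w_3}\,\Phi\prod_{j=1}^3\big(r_j^\gamma G(u_j)\,du_jd\omega_j\big)\,dw_0 .
\]
Call the $j$th collision \emph{degenerate} if $r_j\le\rho$, or if $\omega_j-e_j$ is within distance $\rho$ of the span of $\{\omega_i-e_i:i<j\}$.

If no collision is degenerate, the determinant is at least $\rho^3r_1r_2r_3/8$ in absolute value. Since $r_j^{\gamma-1}\le\rho^{-1}$ and $\jb{w_3}\le\jb{w_0}\prod\jb{u_j}$, this part is at most $CM^3\rho^{-6}\|g\|_V$.

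Otherwise we use the first bound in $\Phi$, together with
\[
\jb{w_3}\prod_{j=1}^3\frac{r_j^\gamma}{\jb{w_j}}=\jb{w_0}\prod_{j=1}^3\frac{r_j^\gamma}{\jb{w_{j-1}}}\le\jb{w_0}\prod_{j=1}^3\min\{r_j^\gamma,\jb{u_j}\}.
\]
Given $u_j$ and the earlier variables, the second degeneracy condition confines $\omega_j$ to a slab of width $2\rho$. Such a slab meets $\S^2$ in a set of area at most $4\pi\rho$. Integrate in the order $j=3,2,1$. A degenerate collision yields a factor $CM\sigma_G(\rho)$, and each of the other two yields at most $CM$. So this part is at most $C(TM)^3\sigma_G(\rho)\|g\|_X$.
\end{proof}

\subsection{Relative entropy}
For $n\ge1$, the \emph{truncated problem} is \eqref{BE}, \eqref{BC} with the kernel $B_n=\min\{|v-u|^\gamma,n\}\,b$. Its operators are denoted by $Q_n$, $Q_n^+$ and $R_n$. Constants do not depend on $n$ unless this is indicated. We abbreviate the values of $F$ at $u,v',u'$ by $F_*,F',F_*'$. With $h=F/\mu$ and $Z=\cZ F$, the entropy production is
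\[
\cD=\frac14\int B_n(F'F_*'-FF_*)\log\frac{F'F_*'}{FF_*}\,d\omega dudvdx+\int_{\gamma_+}\mu Z\psi(h/Z)\,(\n\cdot v)\,dSdv .
\]
The following H-theorem is classical. The Appendix verifies it at our level of regularity.

\begin{Lem}\label{Hthm}
If $F$ solves the truncated problem and $\cE(F_0)<\infty$, then
\[
\cE(F(t))+\int_s^t\cD\,d\tau\le\cE(F(s))\qquad\text{for }0\le s\le t.
\]
\end{Lem}

\begin{Lem}\label{CKP}
If $\cE(F)\le1$, then $\|F-\mu\|_{L^1_2}\le C\cE(F)^{1/2}$.
\end{Lem}
\begin{proof}
For $y\ge0$, Young's inequality gives $y|s-1|\le\psi(s)+e^y-1-y\le\psi(s)+y^2e^y$. Take $s=F/\mu$ and $y=\frac14\cE(F)^{1/2}\jb v^2$, and integrate against $\mu\,dxdv$.
\end{proof}

\section{Small perturbation problem}\label{S3}
\subsection{Local-in-time existence}
\begin{Lem}\label{local}
Let $M_1,\kappa>0$, $F_0\ge0$ and $\|\bar f_0\|_{L^1_1}\le M_1$. There is $\tau=\tau(n,M_1,\kappa)>0$ such that the truncated problem has a unique solution on $[0,\tau]$, and
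\[
\bar f\le\bar f_0+CM_1\mu+H,\qquad\|H\|_{L^1_1}\le\kappa .
\]
Consequently, a solution on $[0,T']$ with $\|f\|_X\le M_1$ extends to $[0,T'+\tau]$. Its envelope grows by at most $CM_1\mu+H$, and the extension satisfies $\|f\|_X\le C_0M_1+\kappa$.
\end{Lem}
\begin{proof}
By \eqref{weights}, the maps $(G,H)\mapsto Q_n^+(G,H)$ and $(G,H)\mapsto R_n(G)H$ are bounded from $L^1_1\times L^1_1$ to $L^1_1$, with norm at most $Cn$. Let $M_2=C(1+M_1)$ with $C$ large, and let $\Lambda=nb_0M_2$. Given $\tilde F\ge0$ with $\|\tilde F\|_X\le M_2$, let $e^{\Lambda t}F$ be the solution from Lemma \ref{wall}(ii) with datum $F_0$ and source
\[
e^{\Lambda t}\big(Q_n(\tilde F,\tilde F)+\Lambda\tilde F\big)\ge0 .
\]
By \eqref{linX}, for small $\tau$ the map $\tilde F\mapsto F$ is a contraction of this set into itself. Uniqueness follows from \eqref{linX} on short intervals. The bound on $\bar f$ is \eqref{linX} applied to $f$ with source $Q_n(F,F)$.
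\end{proof}

\subsection{The a priori estimate}
This subsection makes no smallness assumption on the amplitude, and it will be used again in Section \ref{S4}. Put $m=\|\bar f_0\|_{L^1_1}$ and $\epsilon=\cE(F_0)^{1/2}$. With a constant $C_2\ge1$ fixed in the proof below, and for $\alpha\ge0$, define functions of $v$ by
\begin{equation}\label{Gj}
G_0^\alpha=0,\qquad G_{j+1}^\alpha=C_2\big(\bar f_0+\alpha\mu+\jb v^{-1}Q^+(2\mu+G_j^\alpha,G_j^\alpha)\big),\qquad G_j:=G_j^{m+1}.
\end{equation}
They increase with $\alpha$, and $G_j$ depends only on $\bar f_0$. Set
\[
c_0=\inf_v\int_{|u|\ge1,\ |u-v|\ge1}\mu(u)\,du>0,\qquad \nu=\min\{1,b_0c_0/8\}.
\]

\begin{Lem}\label{apriori}
There are constants $T_1,C_1\ge1$, and for $T,M\ge1$ a number $1\le K\le C(Me^T)^C$, with the following property. Let $F$ solve the truncated problem on $[0,T']$, where $T'\le T$, $\|f\|_X\le M$ and $\epsilon\le1$. Let $G=\mu+\bar f$, $0<\rho\le1$ and $\sigma=\sigma_G(\rho)$. Suppose that
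\[
\Delta:=K\big(\sigma\|f\|_X+\rho^{-6}\epsilon\big)\le1 .
\]
Then $R_n(F)\ge2\nu$ for $t\ge T_1$, and $g=e^{\nu t}|f|$ satisfies
\begin{gather}
\|g\|_X\le C_1(m+m^4+\Delta),\label{ap1}\\
\|(g-G_3)_+\|_X\le\Delta,\qquad\|(g-G_6)_+\|_X\le K(\sigma\Delta+\rho^{-6}\epsilon).\label{ap2}
\end{gather}
\end{Lem}
\begin{proof}
Let $z=\cZ f$ and $P=\cS[2Q^+(G,|f|)+\mu R(|f|)]$. Expand $Q_n(F,F)$ as in \eqref{feq}, and use $|v-u|^\gamma(\jb v+\jb u)\le C(\jb v^2+\jb u^2)$. This gives
\[
\int\jb v|Q_n(F,F)|\,dv\le CM\int\jb v^2|f|\,dv .
\]
By Lemmas \ref{wall}, \ref{Hthm} and \ref{CKP},
\begin{equation}\label{Vsmall}
\|f\|_V+\|z\|_{L^1}\le Ce^{CT}M\epsilon .
\end{equation}
Let $c_1>0$ be a small constant depending only on $\Omega$ and $B$. By Lemma \ref{smooth} we can choose $K$ of the stated size so that
\begin{equation}\label{errors}
e^T\big(\|z\|_{L^1}+\|P\|_Y+\|\cA_G^3|f|\|_X\big)\le c_1\Delta .
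\end{equation}

\noindent\textbf{Step 1: the collision frequency.} Let $z^-=\max\{-z,0\}$. Since $F\ge0$, we have $f_0\ge-\mu$, $z^-\le1$ and $R_n(F)\ge0$. Duhamel's formula for \eqref{feq} gives
\[
f\ge-\mu\one_{t\le\tb}-\cB z^--P .
\]
Apply $\cZ$, and use Lemma \ref{wall}(i) with $\delta=\frac18$:
\[
z^-(t,x)\le C\int_{|v|\le D/t}|v|\mu\,dv+\frac18+Cc_1\le\frac12\qquad\text{for }t\ge T_0,
\]
where $T_0\ge1$ depends only on $\Omega$. Put $T_1=T_0+D$. For $t\ge T_1$ and $|u|\ge1$ it follows that $F(t,x,u)\ge\frac12\mu(u)-P(t,x,u)$. Hence $R_n(F)\ge b_0(c_0/2-c_1)\ge2\nu$.

\smallskip\noindent\textbf{Step 2: the flux and the density.} By Step 1, $\exp(-\int_s^tR_n(F))\le C'e^{-2\nu(t-s)}$ along segments, with $C'=e^{2\nu T_1}$. Let $\zeta=e^{\nu t}|z|$, and let $\cS_\nu$ be $\cS$ with an extra factor $e^{-\nu\tau}$ in the integrand. Then
\begin{equation}\label{damped}
g\le C'\big\{\bar f_0+\cB\zeta+\cS_\nu[Q^+(2\mu+|f|,g)+\mu R(g)]\big\}.
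\end{equation}
The term with $\cS_\nu$ is at most $e^TP$. Apply $\cZ$, and use Lemma \ref{wall}(i) with $\delta=1/(2C')$ and \eqref{errors}. We get $\|\zeta\|_{L^\infty}\le C(m+\Delta)$. Then \eqref{damped} gives $\|g\|_Y\le C(m+\Delta)$.

Note that $|\cS_\nu q|\le\min\{\nu^{-1},D/|v|\}\,\bar q\le C\jb v^{-1}\bar q$, with $C$ independent of $T$. Therefore
\begin{equation}\label{reduced}
g\le C\big(\bar f_0+(m+\Delta)\mu\big)+C'\cS_\nu Q^+(2\mu+|f|,g).
\end{equation}

\noindent\textbf{Step 3: iteration.} Let $\alpha=m+\Delta$ and $g_j=(g-G_j^\alpha)_+$. Since $Q^+(|f|,g)=e^{-\nu t}Q^+(g,g)$, inequality \eqref{split} gives
\[
Q^+(2\mu+|f|,g)\le Q^+(2\mu+G_j^\alpha,G_j^\alpha)+2Q^+(G,g_j).
\]
Insert this in \eqref{reduced}. If $C_2$ is large, we obtain $g_{j+1}\le2C'\cA_Gg_j$. As $g_0=g\le e^T|f|$, estimate \eqref{errors} yields $\|g_3\|_X\le\Delta$. Next apply Lemma \ref{smooth} to $g_3$, using $g_3\le e^T|f|$ and \eqref{Vsmall}. For $K$ large this gives $\|g_6\|_X\le K(\sigma\Delta+\rho^{-6}\epsilon)$. Since $G_j^\alpha\le G_j$, we have proved \eqref{ap2}. Finally, \eqref{basic} gives $\|G_3^\alpha\|_{L^1_1}\le C(\alpha+\alpha^4)$, and \eqref{ap1} follows.
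\end{proof}

\subsection{Decay of the relative entropy}
\begin{Lem}\label{entropy}
Let $L=2D+5$. There are $\eta_*>0$ and $\theta_*<1$ such that every solution of the truncated problem on $[0,L]$ with \eqref{mass}, $\cE(F_0)<\infty$ and $\|f\|_Y\le\eta_*$ satisfies
\[
\cE(F(L))\le\theta_*\cE(F_0).
\]
\end{Lem}
\begin{proof}
Put $\cD_L=\int_0^L\cD\,dt$, $h=F/\mu$ and $Z=\cZ F$. For small $\eta_*$ we have $\frac12\le Z\le\frac32$. By \eqref{duration} and \eqref{basic}, $\int_\ell R_n(F)\,dt\le C$ on almost every segment.

\smallskip\noindent\textbf{Step 1: oscillation along a chord.} Let
\[
d(t,x,v)=\iint B_n\big(\sqrt{F'F_*'}-\sqrt{FF_*}\big)^2d\omega du .
\]
We use the square root decomposition familiar from hydrodynamic limits, see for example \cite{GSR}. From $s-s'=(\sqrt s-\sqrt{s'})^2+2\sqrt{s'}(\sqrt s-\sqrt{s'})$ and the Cauchy--Schwarz inequality,
\[
|Q_n(F,F)|\le d+2\big(F\,R_n(F)\,d\big)^{1/2}.
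\]
Let $F_{\max}$ and $F_{\min}$ be the extreme values of $F$ on a segment $\ell$, and let $d_\ell=\int_\ell d\,dt$. Then $F_{\max}-F_{\min}\le d_\ell+C(F_{\max}d_\ell)^{1/2}$. Consequently
\begin{equation}\label{osc}
\big(\sqrt{F_{\max}}-\sqrt{F_{\min}}\big)^2\le Cd_\ell .
\end{equation}
Indeed, this is trivial if $F_{\max}\le d_\ell$, and otherwise we divide by $\sqrt{F_{\max}}$.

Call $\ell$ a \emph{chord} if both its ends lie on the wall. Denote values at $\ell_\pm$ by subscripts $\pm$, and set
\[
e_\ell=d_\ell+\mu Z_+\psi(h_+/Z_+).
\]
Since $4(\sqrt s-\sqrt{s'})^2\le(s-s')\log(s/s')$, the integral of $e_\ell$ over all chords is at most $\cD_L$. We have $h_-=Z_-$ and $\psi(s)\ge(\sqrt s-1)^2$. So \eqref{osc} gives
\begin{equation}\label{ends}
\mu\,|Z_+-Z_-|^2\le Ce_\ell .
\end{equation}
We claim that for every $a\in[\frac12,\frac32]$, at every point of a chord,
\begin{equation}\label{onchord}
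\mu\,\psi(h/a)\le Ce_\ell+C\mu\,|Z_--a|^2 .
\end{equation}
Since $Q_n^+\ge0$, we have $h_+\ge h/C$. If $h$ exceeds a large constant, then $\psi(h/a)\le CZ_+\psi(h_+/Z_+)$. If not, then $\psi(h/a)\le C(\sqrt h-\sqrt a)^2$, and \eqref{osc} applies. This proves the claim.

\smallskip\noindent\textbf{Step 2: the flux is almost constant.} For distinct $x,y\in\partial\Omega$, write $x\sim y$ if the open straight segment between them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. This is an open condition on $(x,y)$. Every $x$ has such a partner $y$. To find one, follow an inward direction that is a regular value of $y\mapsto(y-x)/|y-x|$; it exists by Sard's theorem.

It follows that the classes of the equivalence relation generated by $\sim$ are open, and hence also closed. There is only one class. Otherwise, as $\Omega$ is connected, some point of $\Omega$ would be equidistant from one class and from the union of the others. The largest ball in $\Omega$ centred there would touch both sets, and the two points of contact would be related by $\sim$.

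Call two bounded sets $U_1,U_2\subset[0,L]\times\partial\Omega$ of positive measure \emph{linked} if
\[
\int_{U_1}\int_{U_2}|Z(s,x)-Z(t,y)|^2\le C\cD_L
\]
with $C$ independent of the solution. This relation is symmetric and transitive, and it passes to subsets of positive measure. In terms of the ends $(s,x)$ and $(t,y)$ of a chord, the measure $\mu\,d\ell$ has density
\[
\mu\Big(\frac{y-x}{t-s}\Big)\frac{|\n(x)\cdot(y-x)|\,|\n(y)\cdot(y-x)|}{(t-s)^5}.
\]
Let $J_1=[0,2D+1]$, $J_2=[2D+2,2D+3]$ and $J_3=[2D+4,L]$. If $x\sim y$, then \eqref{ends} shows that $x,y$ have neighbourhoods $U,U'$ such that $J_i\times U$ is linked to $J_j\times U'$ whenever $i\ne j$. The chain
\[
J_1\times U,\quad J_3\times U',\quad J_2\times U,\quad J_1\times U'
\]
links $J_1\times U$ to $J_1\times U'$. By transitivity, any two boundary points have neighbourhoods with this last property. Cover $\partial\Omega\times\partial\Omega$ by finitely many such products. If $a\in[\frac12,\frac32]$ is the mean of $Z$ on $J_1\times\partial\Omega$, we conclude that
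\[
\int_{J_1\times\partial\Omega}|Z-a|^2\,dtdS\le C\cD_L .
\]
Let $J=[D,D+1]$. Almost every $(t,x,v)$ with $t\in J$ and $|v|\ge1$ lies on a chord of duration at most $D$ that starts during $J_1$. Integrating \eqref{onchord}, we get
\begin{equation}\label{fast}
\int_J\int_\Omega\int_{|v|\ge1}\mu\,\psi(h/a)\,dvdxdt\le C\cD_L .
\end{equation}

\noindent\textbf{Step 3: slow particles.} Let $|v|\le1$ and $N\le|u|\le2N$, with $N\ge4$. Then $|v'|,|u'|\le3N$. The set of $\omega$ with $|v'|\le2$ or $|u'|\le2$ has area $O(N^{-2})$. Fix $N$ so that the integral of $b$ over this set is at most $b_0/2$.

Fix $(t,x)$. Let $\Gamma$ be the set of $w$ in the annulus $2\le|w|\le3N$ with $|h(w)-1|\le\frac12$. Its complement in the annulus has measure at most $C\eta_*$. Let
\[
\Gamma_v=\{(u,\omega):N\le|u|\le2N,\ \ u,v',u'\in\Gamma\}.
\]
By \eqref{carleman}, $\int_{\Gamma_v}b\,d\omega du\ge c$ if $\eta_*$ is small. On $\Gamma_v$ we have $B_n\ge b$ and $\mu\mu_*h_*\ge c$, and the number $k=h'h_*'/h_*$ lies in $[\frac16,\frac92]$. Treating bounded and large $h$ separately, we find
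\begin{align*}
\psi(h/a)&\le C(h-k)\log(h/k)+C|k-a|^2\\
&\le C(F'F_*'-FF_*)\log\frac{F'F_*'}{FF_*}+C\big[\psi(h_*/a)+\psi(h'/a)+\psi(h_*'/a)\big].
\end{align*}
Integrate against $b\,d\omega du$ over $\Gamma_v$. By \eqref{carleman}, the bracket contributes at most $C\int_\Gamma\mu\,\psi(h/a)\,dw$. Now integrate over $|v|\le1$, $x\in\Omega$ and $t\in J$. This extends \eqref{fast} to all velocities.

Finally, conservation of mass gives
\[
\iint a\mu\,\psi(h/a)\,dxdv=\cE(F(t))+|\Omega|(a-1-\log a)\ge\cE(F(t)).
\]
By Lemma \ref{Hthm}, $\cE(F(L))\le C\cD_L\le C\big(\cE(F_0)-\cE(F(L))\big)$. The lemma follows.
\end{proof}

\subsection{Uniqueness and removal of the truncation}
In this subsection, constants may depend on $T$ and on the given solutions or bounds.

\begin{Lem}\label{unique}
Two admissible solutions on $[0,T]$ with the same datum coincide.
\end{Lem}
\begin{proof}
Let $g=F-\tilde F$, $S=F+\tilde F$, $G=\bar S$ and $z=\cZ g$. Norms are taken on $[0,t]$, and constants are uniform for $t\le T$. We have
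\[
\partial_tg+v\cdot\nabla_xg+R(F)g=Q^+(S,g)-\tilde FR(g).
\]
Hence $|g|\le\cB|z|+P$, where $P=\cA_G|g|+\cS(GR(|g|))$. By \eqref{duration} and \eqref{basic},
\[
\cS(GR(|g|))\le N\cS(\mu R(|g|))+C\|g\|_X(G-N\mu)_+ .
\]
Take $N$ large and then $\rho$ small in Lemma \ref{smooth}, and recall \eqref{sigma}. For every $\delta>0$ we obtain
\[
\|P\|_Y+\|\cA_G^3|g|\|_X\le\delta\|g\|_X+C_\delta\|g\|_V .
\]
By Lemma \ref{wall}(i), $\|z\|_{L^\infty}+\|g\|_Y\le C(\|z\|_{L^1}+\|P\|_Y)$. Moreover,
\[
|g|\le\|z\|_{L^\infty}\mu+C\|g\|_YG+\cA_G|g| .
\]
Iterate this three times and take $\delta$ small. With $q=Q(F,F)-Q(\tilde F,\tilde F)$, we get
\[
\|g\|_X\le C(\|g\|_V+\|z\|_{L^1})\le C\|q\|_{L^1_1}\le C\int(\jb v^2+\jb u^2)|g|S_*\,dudvdxds .
\]
Now use $\jb u^2\le N\jb u+N^{-1}\jb u^3$. Since $S\in L^1_3$, the last term contributes at most $CN^{-1}\|g\|_X$, and it can be absorbed. Thus
\begin{equation}\label{u1}
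\|g\|_{X(0,t)}\le C\int_0^t\|g(s)\|_{L^1_2}\,ds .
\end{equation}

For the converse bound we use the energy cancellation from the homogeneous theory \cite{MW}. Write $q=Q^+(S,g)-\frac12gR(S)-\frac12SR(g)$. Each term lies in $L^1_2$, by admissibility. Since $b$ is even and collisions conserve energy,
\[
\int\jb v^2\operatorname{sgn}(g)\,q\,dv\le\iiint B\,|g|\,S_*\jb u^2\,d\omega dudv\le C\|g\|_X\int\jb u^3S_*\,du .
\]
The inflow through $\gamma_-$ contributes at most $C\|z\|_{L^1}\le C\|g\|_X$. So $\|g(t)\|_{L^1_2}\le C\|g\|_{X(0,t)}$. Together with \eqref{u1} and Gr\"onwall's inequality, this gives $g=0$.
\end{proof}

We shall use the averaging lemma of \cite{GLPS,DL} in the following form. Let $U\subset\R^4$ be open, and let $g^n$ and $(\partial_t+v\cdot\nabla_x)g^n$ be relatively weakly compact in $L^1(U\times\R^3)$. Then $\int g^n\varphi\,dv$ is relatively compact in $L^1_{\rm loc}(U)$ for each $\varphi\in C_c(\R^3)$.

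\begin{Lem}\label{limit}
Let $\cE(F_0)\le1$. Suppose that the truncated problems have solutions $F^n$ on $[0,T]$ with $\sup_n\|F^n\|_X<\infty$. Then there is an admissible solution $F$ such that $F^n\rightharpoonup F$ in $L^1$, and $F^n(t)\rightharpoonup F(t)$ in $L^1$ for every $t$.
\end{Lem}
\begin{proof}
The entropy and the energy of $F^n(t)$ are bounded, by Lemmas \ref{Hthm} and \ref{CKP}. On each segment $\int_\ell R_n(F^n)\,dt\le C$, so $F^n\le CF^n(\ell_+)$ there. By \eqref{duration} and conservation of energy in collisions,
\begin{equation}\label{third}
\|F^n\|_{L^1_3}\le C\int\jb v^2F^n(\ell_+)\,d\ell=C\int\jb v^2F^n(\ell_-)\,d\ell\le C .
\end{equation}
The last bound holds because $F_0\in L^1_2$ and $\cZ F^n$ is bounded.

The densities $\int F^n\,dv$ are uniformly bounded. Hence
\[
\int F^nF^n_*\big(\jb v^2+\jb u^2+\log^+(F^nF^n_*)\big)\,dudvdxdt\le C .
\]
By the Dunford--Pettis theorem, $F^n$ and $(\jb v+\jb u)F^nF^n_*$ converge weakly in $L^1$ along a subsequence. Call the first limit $F$. The term $Q(F^n,F^n)$ is the image of the second sequence under a bounded linear map into $L^1$, and $\|(Q-Q_n)(F^n,F^n)\|_{L^1}\le C/n$. So $Q_n(F^n,F^n)$ converges weakly in $L^1$, and the averaging lemma applies.

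The velocity averages of $F^n$ are thus bounded and converge strongly. Testing against products $\chi(t,x)\varphi_1(v)\varphi_2(u)$ shows that the limit of $F^nF^n_*$ is $FF_*$. Hence $Q_n(F^n,F^n)\rightharpoonup Q(F,F)$. By \eqref{linL1}, the solution of the linear problem and its value at each time depend weakly continuously on the source. Therefore $F$ satisfies \eqref{BE} and \eqref{BC}, and $F^n(t)\rightharpoonup F(t)$.

The bound in $X$ and \eqref{third} define convex sets that are closed in $L^1$, by Fatou's lemma. So they pass to the limit, and $F$ is admissible. By Lemma \ref{unique}, the whole sequence converges.
\end{proof}

For the same reason, bounds on weighted $L^p$ norms of envelopes and on the entropy pass to the limit. \emph{It therefore suffices to prove the estimates of Theorems \ref{T1}--\ref{T3} for the truncated problem, uniformly in $n$.}

\subsection{Proof of the small perturbation result}
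\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Fix $T_2\ge1$ with $4C_1e^{-\nu T_2}\le\frac12$. We use Lemma \ref{apriori} with $T=T_2$, $M=1$ and $\rho=\eta$. If $\|f\|_X\le\eta$, then $\sigma\le C\eta$ by \eqref{sigma}. Fix $\eta\le\min\{1,\eta_*,c_0/2\}$ so small that $C_1K\sigma\le\frac12$. For small $\epsilon_0$ we then have $\Delta\le1$. Absorbing the term with $\sigma$ in \eqref{ap1}, we find that on $[0,T']$, $T'\le T_2$,
\begin{equation}\label{smallstep}
\|f\|_X\le\eta\quad\Longrightarrow\quad\|e^{\nu t}f\|_X\le4C_1m+C_3\epsilon .
\end{equation}
Choose $\eta_0$ with $C_0(4C_1+1)\eta_0\le\eta/2$, and then require $C_3\epsilon_0^{1/2}\le\eta_0/2$. Apply alternately Lemma \ref{local}, with $M_1=(4C_1+1)\eta_0$ and $\kappa=\eta/2$, and \eqref{smallstep}. In finitely many steps the solution reaches $T_2$, with $\|f\|_X\le\eta$.

Let $m_j$ and $\varepsilon_j$ be the values of $m$ and $\epsilon$ for the datum $F(jT_2)$. By \eqref{smallstep} and Lemma \ref{Hthm},
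\begin{equation}\label{rec}
m_{j+1}\le\tfrac12m_j+C_3\varepsilon_j\le\eta_0 .
\end{equation}
So the construction can be repeated. The solution is global, and $\|f\|_Y\le\eta$. In particular $R_n(F)\ge b_0(c_0-\eta)\ge2\nu$ at all times.

Lemma \ref{entropy} gives $\cE(F(t))\le Ce^{-ct}\cE(F_0)$. Then \eqref{rec} and \eqref{smallstep} give
\[
\|f\|_{X(jT_2,(j+1)T_2)}\le Ce^{-cj}(m+\epsilon).
\]
Summing over $j$ proves the theorem for small $\lambda$. We take $\lambda\le\nu/2$.
\end{proof}

\section{Large amplitude problem}\label{S4}
\subsection{Proof of the main theorem}
\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Set
\[
M_1=3C_1M_0^4,\qquad M=C_0M_1+1,\qquad T=\nu^{-1}\log(M_1/\eta_0)\ge1,
\]
and let $K$ be given by Lemma \ref{apriori}. Note that $K\le CM_0^C$. We claim that the truncated problem has a solution on $[0,T]$ with
\begin{equation}\label{goal}
\|e^{\nu t}f\|_X\le M_1 .
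\end{equation}

\noindent\textbf{Case $\gamma>0$.} Make the a priori assumption $\|f\|_X\le M$ on $[0,T']$, where $T'\le T$. By \eqref{sigma},
\[
\Delta\le K(CM^2\rho^\gamma+\rho^{-6}\epsilon).
\]
Choose $\rho$ so that $CKM^2\rho^\gamma=\frac12$, and require $K\rho^{-6}\epsilon\le\frac12$ and $\epsilon^2\le\epsilon_0$. Both requirements hold if $\cE(F_0)\le cM_0^{-A}$, for suitable $c$ and $A$. Then $\Delta\le1$, and \eqref{ap1} gives \eqref{goal} on $[0,T']$. Lemma \ref{local} with $\kappa=1$ extends the solution by a fixed time, and the extension again satisfies the a priori assumption. Starting from $t=0$, we reach $T$ in finitely many steps.

\smallskip\noindent\textbf{Case $\gamma=0$.} By \eqref{basic} and \eqref{split}, for $G\ge0$,
\[
\jb v^{-1}Q^+(G,G)\le CN^2\mu+2\jb v^{-1}Q^+\big(G,(G-N\mu)_+\big).
\]
Hence the functions $G_6$ built by \eqref{Gj} from data with $\bar f_0\in\cG$ form a uniformly integrable set. Let $0<\kappa\le(28K^2M)^{-1}$. Choose $N_1$ such that $\|(G_6-N_1\mu)_+\|_{L^1_1}\le\kappa/4$ for all these data. Put $N=N_1+CM_1$, with $C$ as in Lemma \ref{local}. The a priori assumption is now
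\begin{equation}\label{boot}
\|f\|_X\le M,\qquad\|(\bar f-N\mu)_+\|_{L^1_1}\le\kappa .
\end{equation}
By \eqref{sigma} we can fix $\rho=\rho(N,\kappa)$ so that $\sigma\le2\kappa$. Require $\rho^{-6}\epsilon\le\kappa^2$ and $\epsilon^2\le\epsilon_0$. Then $\Delta\le3KM\kappa\le1$, so \eqref{goal} holds on $[0,T']$. By \eqref{ap2},
\[
\|(\bar f-N_1\mu)_+\|_{L^1_1}\le\frac\kappa4+7K^2M\kappa^2\le\frac\kappa2 .
\]
This bound also holds at $t=0$, since $\bar f_0\le G_6$. Lemma \ref{local}, with $\kappa/2$ in place of $\kappa$, restores \eqref{boot} on an interval that is longer by a fixed time. Again we reach $T$.

\smallskip
In both cases $F(T)$ satisfies the hypotheses of Theorem \ref{T1}. Hence the solution is global, $R_n(F)\ge2\nu$ for all $t\ge T_1$, and
\begin{equation}\label{late}
\|e^{\lambda t}f\|_{X(T,\infty)}\le Ce^{\lambda T}\big(M_1e^{-\nu T}+\epsilon\big).
\end{equation}
The right side is at most $Ce^{\nu T}\le CM_0^4$. With \eqref{goal}, this proves the theorem.
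\end{proof}

The same proof works for any larger $T$. Once $T$ is fixed, $\Delta$ can be made as small as we wish by reducing $\rho$ or $\kappa$, and then $\epsilon$. Since $\lambda\le\nu/2$, estimates \eqref{ap2} and \eqref{late} therefore show the following. For each $\eta>0$, if the entropy threshold is reduced in terms of $\eta$ and $M_0$ (and $\cG$ when $\gamma=0$), then
\begin{equation}\label{structure}
\big\|(e^{\lambda t}|f|-G_3)_+\big\|_{X(0,\infty)}\le\eta .
\end{equation}

\subsection{Gaussian weights}
Let $W$ be as in Theorem \ref{T3}, let $1\le p<\infty$, and put $\|G\|_E=\|WG\|_{L^p}$. Then $\mu\in E\subset L^1_1$. In this subsection constants may depend on $p,\beta,\vartheta$. The next lemma is proved in the Appendix.

\begin{Lem}\label{gauss}
We have $\|Q_n^+(G,H)\|_E\le Cn\|G\|_E\|H\|_E$. Moreover, for every $\delta>0$,
\[
\|\jb v^{-1}Q^+(G,H)\|_E\le\|G\|_E\big(\delta\|H\|_E+C_\delta\|H\|_{L^1}\big).
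\]
\end{Lem}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We have $\|\bar f_0\|_{L^1_1}\le CM_0$, and for $p>1$ bounded subsets of $E$ are uniformly integrable. So the previous subsection provides a global solution of the truncated problem, and \eqref{structure} holds for an $\eta$ that we choose below. By Lemma \ref{gauss}, $\|G_3\|_E\le CM_0^4$.

Let $\bar g$ be the envelope of $e^{\lambda t}|f|$ on $[0,T']$. Put $y(T')=\|\bar g\|_E$ and $H=(\bar g-G_3)_+$. Since $R_n(F)\ge2\nu$ for $t\ge T_1$, inequality \eqref{damped} holds for all times with the weight $e^{\lambda t}$ in place of $e^{\nu t}$. We bound the flux and the loss term in it by Theorem \ref{T2}, and use \eqref{split}:
\[
\bar g\le C(\bar f_0+M_0^4\mu)+C\jb v^{-1}\big[Q^+(2\mu+G_3,G_3)+Q^+(\mu+\bar g,H)\big].
\]
As $H\le\bar g$ and $\|H\|_{L^1}\le\eta$, Lemma \ref{gauss} gives
\begin{equation}\label{yineq}
y\le C_4M_0^8+C(1+y)(\delta y+C_\delta\eta).
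\end{equation}
Put $y_1=C_4M_0^8+1$, where $C_4\ge1$. By the first part of Lemma \ref{gauss}, Lemma \ref{local} also holds with $E$ in place of $L^1_1$. Hence $y(T')\le y_1$ implies $y(T'+\tau)\le Cy_1$, with $\tau>0$ uniform for bounded $T'$. Choose $\delta$, and then $\eta$, so that the last term of \eqref{yineq} is at most $1$ when $y\le Cy_1$. By induction, $y(T')\le y_1$ for all $T'$.
\end{proof}

\subsection{Optimality of the weight}
\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We send a weak but fast beam into the wall. Fix $x_0\in\partial\Omega$ and let $\n_0=\n(x_0)$. For $\Lambda\ge2$ and $r>0$, put $a=\Lambda^{-(1+k)/2}$ and
\[
F_0=(1-s)\mu+a\,\one_{|x-x_0|<2r}\one_{|v-\Lambda\n_0|\le1},
\]
where $s=O(r^3)$ is fixed by \eqref{mass}. Then
\[
\|f_0\|_{L^1_vL^\infty_x(\jb v^k)}\le C\Lambda^{-(1-k)/2}+Cr^3 .
\]
Fix $\Lambda$ and let $r\to0$. The entropy tends to zero, while $\bar f_0\le\mu+\one_{|v-\Lambda\n_0|\le1}$. So for small $r$, Theorem \ref{T2} gives a global solution with $R(F)\le C_\Lambda\jb v$, uniformly in $r$.

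Let $t_r=r/(2\Lambda)$. Suppose that $t\le t_r$, $x\in\partial\Omega$, $|x-x_0|<r$ and $|v-\Lambda\n_0|\le1$. For small $r$ we have $\n(x)\cdot v\ge\Lambda/4$, and the backward path from $(t,x,v)$ stays in $\Omega\cap\{|x-x_0|<2r\}$ until time $0$. Since $Q^+\ge0$ and $t_r\to0$, we get $F(t,x,v)\ge a/2$. Hence $\cZ F(t,x)\ge ca\Lambda$.

Now let $|v+\n_0|\le\frac12$. The points $x+\tau v$, with $x$ as above and $0<\tau<t_r$, fill a subset of $\Omega$ of positive measure. By \eqref{BC} and the same argument, $F(t_r,\cdot,v)\ge ca\Lambda$ on this set. Therefore
\[
\|F(t_r)\|_{L^1_vL^\infty_x}\ge c\Lambda^{(1-k)/2}.
\]
Let $\Lambda\to\infty$, with $r=r(\Lambda)$ sufficiently small.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{Hthm}}]
It suffices to take $s=0$. Let $\phi_k(r)=\max\{-k,\min\{k,\log r\}\}$ and $\psi_k(r)=\int_1^r\phi_k$. The functions $\psi_k$ are convex and Lipschitz, and they increase to $\psi$. Apply the chain rule along segments, and use \eqref{BC} and $\int_{\n\cdot v>0}(h-Z)\mu\,(\n\cdot v)\,dv=0$. We obtain
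\[
\Big[\iint\mu\psi_k(h)\Big]_0^t+\int_0^t\!\!\int_{\gamma_+}\mu\big[\psi_k(h)-\psi_k(Z)-\phi_k(Z)(h-Z)\big](\n\cdot v)+\frac14\int_0^t\!\!\int B_n\Theta_k=0,
\]
where
\[
\Theta_k=(F'F_*'-FF_*)\big(\phi_k(h')+\phi_k(h_*')-\phi_k(h)-\phi_k(h_*)\big).
\]
The boundary integrand is nonnegative. Write $\phi_k^\pm$ for the positive and negative parts of $\phi_k$. We have $F\phi_k^-(h)\le\mu$ and
\[
h'h_*'\,\phi_k^+(h)\le h'h_*'\big(\phi_k^+(h')+\phi_k^+(h_*')\big)+h,
\]
because $r\log^+(h/r)\le h$. On the set $\{F'F_*'\ge FF_*\}$ it follows that
\begin{equation}\label{negpart}
-\Theta_k\le2F'F_*'\big(\phi_k^+(h')+\phi_k^+(h_*')\big)+F\mu_*+\mu F_*+F'\mu_*'+\mu'F_*' .
\end{equation}
On the complement the same holds with primed and unprimed variables exchanged.

The kernel $B_n$ and the density $\int F\,dv$ are bounded, and $r\phi_k^+(r)\le\psi_k(r)+r$. Gr\"onwall's inequality therefore bounds $\iint\mu\psi_k(h(t))$ uniformly in $k$. Hence $F\log^+h\in L^\infty_tL^1_{x,v}$. By \eqref{negpart}, $B_n\Theta_k$ then has an integrable lower bound that is independent of $k$. Fatou's lemma gives the result as $k\to\infty$.
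\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{gauss}}]
Let $g=W|G|$, $h=W|H|$ and $d\pi=e^{-\vartheta|u|^2/2}\,d\omega du$, a finite measure. Conservation of energy gives $W(v)\le W(v')W(u')e^{-\vartheta|u|^2}$. So both $W\jb v^{-1}|Q^+(G,H)|$ and $n^{-1}W|Q_n^+(G,H)|$ are at most
\[
C\int g(u')h(v')\,d\pi .
\]
Let $U$ be a set of triples $(v,u,\omega)$, with sections $U_v$. By H\"older's inequality, the part of this integral over $U$ has $L^p_v$ norm at most
\begin{equation}\label{holder}
C\sup_v\pi(U_v)^{1-1/p}\Big(\int_Ug(u')^ph(v')^p\,d\pi dv\Big)^{1/p}.
\end{equation}
Exchanging pre- and post-collisional velocities shows that the last factor is at most $C\|g\|_{L^p}\|h\|_{L^p}$. This proves the first assertion.

For the second, take first $U=\{|v|^2+|u|^2>N^2\}$, which is invariant under collisions. On $U$, either $|v-u|\ge N/4$, or $|u'|\ge N/4$ for all $\omega$. In both cases $\int_{\S^2}e^{-\vartheta|u'|^2/2}d\omega\le CN^{-2}$. So \eqref{holder} is at most $CN^{-2/p}\|g\|_{L^p}\|h\|_{L^p}$.

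On the complement of $U$, all four velocities are bounded by $N$. If $p=1$, this region contributes at most $C_N\|g\|_{L^1}\|H\|_{L^1}$, and we are done. If $p>1$, we split it according to whether $h(v')\le\Lambda\|H\|_{L^1}$ or not. By \eqref{holder}, the first part contributes at most $C_N\Lambda\|g\|_{L^p}\|H\|_{L^1}$. In the second part, $v'$ lies in a fixed set of measure at most $C_N/\Lambda$. By \eqref{carleman}, the sections of this part have $\pi$-measure at most $C_N\Lambda^{-2/3}$. So it contributes at most
\[
C_N\Lambda^{-\frac23(1-\frac1p)}\|g\|_{L^p}\|h\|_{L^p}.
\]
Choose $N$ large, and then $\Lambda$ large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} L. Arkeryd and A. Nouri. Boltzmann asymptotics with diffuse reflection boundary conditions. \emph{Monatsh. Math.} 123, 1997.
\bibitem{Br} M. Briant. Perturbative theory for the Boltzmann equation in bounded domains with different boundary conditions. \emph{Kinet. Relat. Models} 10, 2017.
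\bibitem{BG} M. Briant and Y. Guo. Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions. \emph{J. Differential Equations} 261, 2016.
\bibitem{Cao} C. Cao. Cutoff Boltzmann equation with polynomial perturbation near Maxwellian. \emph{J. Funct. Anal.} 283, 2022.
\bibitem{DG} J.-S. Darroz\`es and J.-P. Guiraud. G\'en\'eralisation formelle du th\'eor\`eme H en pr\'esence de parois. \emph{C. R. Acad. Sci. Paris} 262, 1966.
\bibitem{DD} D. Deng and R. Duan. Spectral gap formation to kinetic equations with soft potentials in bounded domain. \emph{Comm. Math. Phys.} 397, 2023.
\bibitem{DKL} D. Deng, J.-I. Kim and D. Lee. Global solutions in $L^p_vL^\infty_x$ for the Boltzmann equation in bounded domains. arXiv preprint, August 2025.
\bibitem{DV} L. Desvillettes and C. Villani. On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation. \emph{Invent. Math.} 159, 2005.
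\bibitem{DL} R. J. DiPerna and P.-L. Lions. On the Cauchy problem for Boltzmann equations: global existence and weak stability. \emph{Ann. of Math.} 130, 1989.
\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang. Global well-posedness of the Boltzmann equation with large amplitude initial data. \emph{Arch. Ration. Mech. Anal.} 225, 2017.
\bibitem{DHWZ} R. Duan, F. Huang, Y. Wang and Z. Zhang. Effects of soft interaction and non-isothermal boundary upon long-time dynamics of rarefied gas. \emph{Arch. Ration. Mech. Anal.} 234, 2019.
\bibitem{DW} R. Duan and Y. Wang. The Boltzmann equation with large-amplitude initial data in bounded domains. \emph{Adv. Math.} 343, 2019.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76, 1988.
\bibitem{GSR} F. Golse and L. Saint-Raymond. The incompressible Navier--Stokes limit of the Boltzmann equation for hard cutoff potentials. \emph{J. Math. Pures Appl.} 91, 2009.
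\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} 153, 2017.
\bibitem{Guo1} Y. Guo. Decay and continuity of the Boltzmann equation in bounded domains. \emph{Arch. Ration. Mech. Anal.} 197, 2010.
\bibitem{Guo2} Y. Guo. Bounded solutions for the Boltzmann equation. \emph{Quart. Appl. Math.} 68, 2010.
\bibitem{Ha} K. Hamdache. Initial-boundary value problems for the Boltzmann equation: global existence of weak solutions. \emph{Arch. Ration. Mech. Anal.} 119, 1992.
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee and S. Park. A kinetic concentration criterion for large-data Boltzmann dynamics. arXiv:2610.12093, 2026.
\bibitem{KK} J.-I. Kim and G. Ko. Asymptotic behavior of large-amplitude solutions to the Boltzmann equation with soft interactions in $L^p_vL^\infty_x$ spaces. arXiv:2603.11903, 2026.
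\bibitem{Lee} D. Lee. Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations. arXiv:2611.23902, 2026.
\bibitem{Li} Z. Li. Large amplitude solutions in $L^p_vL^\infty_TL^\infty_x$ to the Boltzmann equation for soft potentials. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{MW} S. Mischler and B. Wennberg. On the spatially homogeneous Boltzmann equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16, 1999.
\bibitem{Qi} C. Qi. Boltzmann equation and hard sphere gas with singular initial data: well-posedness, kinetic limit, and weak stability. arXiv:2610.31570, 2026.
\bibitem{Vi} I. Vidav. Spectra of perturbed semigroups with applications to transport theory. \emph{J. Math. Anal. Appl.} 30, 1970.
\end{thebibliography}

\end{document}
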